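\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,tikz}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\incl{\hookrightarrow}
\newcommand\celto{\Rightarrow}
\newcommand\submol{\sqsubseteq}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\clos[1]{\mathrm{cl}\{#1\}}
\newcommand\compos[1]{\langle#1\rangle}
\newcommand\eps{\varepsilon}
\newcommand\atom{{\odot}}
\newcommand\dgmset{\atom\mathbf{Set}}
\newcommand\sset{\mathbf{sSet}}
\newcommand\Dgm[1]{\mathbf{Dgm}_{(\infty,#1)}}
\newcommand\Std[1]{\mathbf{Cat}_{(\infty,#1)}}
\newcommand\M[1]{\mathcal{M}_{#1}}
\newcommand\LF[1]{\mathcal{A}_{#1}}
\newcommand\Sd{\operatorname{Sd}}
\newcommand\Ex{\operatorname{Ex}}
\newcommand\El{\operatorname{El}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Ch{\mathrm{Ch}}
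\newcommand\tl[1]{\mathsf{#1}}
\newcommand\cls[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{leftmargin=20pt,itemsep=0pt,topsep=1ex}

\title{Diagrammatic sets\\ and the range of the homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diagrammatic sets with weak composites are a model of weak higher categories whose $\infty$-groupoids satisfy the homotopy hypothesis. We determine how far this agreement with the standard theory extends: diagrammatic and standard $(\infty,n)$-categories have the same homotopy theory if and only if $n \leq 1$. In the first part, we construct a Quillen equivalence between quasicategories and diagrammatic $(\infty,1)$-categories. In the second part, we prove that for $n \geq 2$ there is no fully faithful functor preserving finite limits from diagrammatic $(\infty,n)$-categories to standard $(\infty,m)$-categories, for any $m$. The obstruction is a homology class of degree five, associated to a finite 2-category with nine objects. This disproves the comparison conjecture of Chanavat and Hadzihasanovic, as well as Chanavat's conjecture that the diagrammatic model is a localisation of the standard one.
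\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 2020, Amar Hadzihasanovic proposed \emph{diagrammatic sets with weak composites} as a model of weak higher categories \cite{Had20}, reviving an idea of Kapranov and Voevodsky \cite{KV91}. The model comes with its own pasting theorem: every pasting diagram whose shape has spherical boundary has a composite, unique up to equivalence. The main evidence for its correctness was a version of the homotopy hypothesis, by which its higher groupoids realise all homotopy types. The comparison with other models of higher \emph{categories} was left open.

Cl\'emence Chanavat and Hadzihasanovic have since revised the shape category, strengthened the homotopy hypothesis to a Quillen equivalence \cite{CH24a}, and constructed a model structure for diagrammatic $(\infty,n)$-categories for each $n \leq \infty$ \cite{CH24c}. Let $\Dgm{n}$ be the $\infty$-category that it presents. Let $\Std{n}$ be the standard $\infty$-category of $(\infty,n)$-categories \cite{BSP21,Rez10}. The homotopy hypothesis states that $\Dgm{0} \simeq \Std{0}$. For $n > 0$, there have been three successive conjectures:
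\begin{itemize}
	\item the diagrammatic model is equivalent to the complicial model for all $n$ \cite[Section 6]{CH24c}, hence to the standard one \cite{Lou22};
	\item $\Dgm{n} \simeq \Std{n}$ at least when $n \leq 3$ \cite[Introduction]{Cha25b};
	\item $\Dgm{n}$ is a specific reflective localisation of $\Std{n}$, which is trivial when $n \leq 3$ \cite[Introduction]{Cha26}.
\end{itemize}
We prove that the two models agree for $n = 1$, and that all three conjectures fail from $n = 2$ onwards.

\begin{main}
The $\infty$-categories $\Dgm{n}$ and $\Std{n}$ are equivalent if and only if $n \leq 1$. More precisely:
\begin{enumerate}[label=(\alph*)]
	\item the inclusion of simplicial sets into diagrammatic sets is a left Quillen equivalence from the Joyal model structure to the $(\infty,1)$-model structure;
	\item if $2 \leq n \leq \infty$ and $m \leq \infty$, no functor $\Dgm{n} \to \Std{m}$ is fully faithful and preserves finite limits;
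	\item if $2 \leq n \leq \infty$, no fully faithful functor $\Std{2} \to \Dgm{n}$ extends the diagrammatic nerve of finite loop-free 2-categories.
\end{enumerate}
\end{main}

The three parts are Theorems \ref{thm:one}, \ref{thm:two}, and \ref{thm:converse}. Part (b) does not assume that the functor is compatible with cells or nerves, so the conjectures cannot be repaired by choosing another comparison functor or another localisation.

\subsection*{Dimension one}

The proof of the homotopy hypothesis in \cite{Had20} realises a cell shape as the nerve of its face poset. We retain some of the orientation by marking those face inclusions that preserve the \emph{last vertex}. Inverting the marked edges produces an $(\infty,1)$-category, and we show that nothing is lost in the process.

The difficulty is that cell shapes admit no useful classification. We use instead an induction principle which, up to fillers of \emph{inner horns}, assembles every shape of dimension at least two from shapes of lower dimension. It implies that the last vertex of a shape is a terminal object in its fibrant replacement, and terminal objects supply all the coherence that the comparison needs.

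\subsection*{Dimension two}

In a diagrammatic set, two rewrites of non-overlapping parts of a diagram commute whenever they can be performed in either order. For rewrites of 3-dimensional diagrams, this is known not to follow from the interchange law. One may expect the phenomenon to disappear when the cells involved are invertible. We show that it is still visible when all cells above dimension two are invertible.

We construct a finite 2-category $G$ which, as a standard $(\infty,2)$-category, is glued from four sub-2-categories. The union of their diagrammatic nerves carries a non-trivial homology class, and the commutation of two rewrites kills this class in the diagrammatic nerve of $G$. Thus the gluing is not a colimit in the diagrammatic model. A rigidity property of strict 2-categories turns this into a statement about arbitrary embeddings.

\subsection*{Related work}

We build on the theory of equivalences of \cite{CH24b} and on two results of Chanavat: the compatibility of the model structures with Gray products \cite{Cha25a}, and the construction of a right Quillen nerve for strict 2-categories \cite{Cha25b}. The most recent step towards a comparison is the pasting theorem of \cite{Cha26}, which announces a sequel on the subject. We know of no earlier proof or disproof of the equivalence for any $n > 0$. Semi-strictification, another problem left open in \cite{Had20}, was achieved for a variant of the model in \cite{CH25}.

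Our pair of commuting rewrites is modelled on the 4-dimensional molecule that is not frame-acyclic found by Hadzihasanovic and Diana Kessler \cite[Example 126]{HK23}. Such ``higher exchanges'' separate strict from \emph{stricter} $n$-categories exactly when $n \geq 4$ \cite{Cha25b}. What is new here is their homological effect in dimension two.

Localising a category of cells at last-vertex-preserving maps is classical for simplicial sets, where it goes back to Joyal; see \cite[Section 7.3]{Cis19}. Our rigidity argument is in the spirit of Barwick and Schommer-Pries's computation of the autoequivalences of gaunt $n$-categories \cite{BSP21}.

\subsection*{Structure of the article}

Section \ref{sec:dgm} collects the definitions and the results that we quote. Section \ref{sec:qcat} proves the equivalence for $n = 1$. Section \ref{sec:nerves} studies nerves of strict 2-categories, and Section \ref{sec:obstruction} ends the article with the counterexample. The last two sections can be read without Section \ref{sec:qcat}.

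\subsection*{Outlook and open problems}

Our theorems concern the revised shape category of \cite{CH24a}, for which the model structures exist and the conjectures were stated. We do not treat the larger class of maps used in \cite{Had20}, nor the variants in \cite{CH25}.

For $n \geq 2$, it remains to describe $\Dgm{n}$ in standard terms. By part (b), it is not cut out of $\Std{n}$ by locality conditions, so one should look for additional \emph{structure}. We also leave open whether every standard $(\infty,2)$-category underlies a diagrammatic one.

\section{Diagrammatic sets} \label{sec:dgm}

\subsection{Molecules}

For the facts in this subsection, see \cite{Had24} and \cite[Sections 1 and 2]{Had20}.

\begin{dfn}[Molecules]
The \emph{molecules} are the oriented graded posets generated from the point $1$ by two operations: the pasting $U \cp{k} V$ along an isomorphism $\partial_k^+U \cong \partial_k^-V$, and the formation of $U \celto V$ from parallel round molecules. Here $U$ is \emph{round}, or has \emph{spherical boundary}, if $\partial_k^-U \cap \partial_k^+U = \partial_{k-1}U$ for all $k < \dim U$. If $U$ is round of positive dimension, we let $\compos{U} \eqdef \partial^-U \celto \partial^+U$.

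An \emph{atom} is a molecule with a greatest element $\top$. A \emph{regular directed complex} is an oriented graded poset in which the closure $\clos{x}$ of each element is an atom. We write $O^k$ for the $k$-globe and $\submol$ for the submolecule relation.

The \emph{first vertex} $s(U)$ and the \emph{last vertex} $t(U)$ of a molecule are the only elements of $\partial_0^-U$ and $\partial_0^+U$. We abbreviate $s(\clos{x})$ and $t(\clos{x})$ to $s(x)$ and $t(x)$. In a Gray product $U \otimes V$, whose underlying poset is $U \times V$, both are computed componentwise. In a join, $s(U \star V) = s(U)$ and $t(U \star V) = t(V)$.
\end{dfn}

\begin{dfn}[Substitution and pasting] \label{dfn:pasting}
Let $U, V, W$ be round molecules of the same dimension. If $V \submol U$ and $W$ is parallel to $V$, the substitution $U[W/V]$ is a round molecule parallel to $U$, with $W \submol U[W/V]$.

If $\partial^+V \submol \partial^-U$, the pushout of $V$ and $U$ along $\partial^+V$ is a round molecule that has $V$ and $U$ as submolecules. Its input boundary is $\partial^-U[\partial^-V/\partial^+V]$ and its output boundary is $\partial^+U$. We call this, and its dual, \emph{pasting along a submolecule}.
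\end{dfn}

\begin{dfn}[Layers] \label{dfn:layers}
A molecule $V$ of dimension $k > 0$ decomposes as $V_1 \cp{k-1} \ldots \cp{k-1} V_m$, where each $V_l$ has exactly one $k$-dimensional element. Continuing in lower dimensions, for each $k$-dimensional $x \in V$ we obtain a decomposition
\begin{equation} \label{eq:context}
	V = L_k \cp{k-1} \big( \cdots \cp{1} (L_1 \cp{0} \clos{x} \cp{0} R_1) \cp{1} \cdots \big) \cp{k-1} R_k
\end{equation}
where $L_j$ and $R_j$ are molecules of dimension at most $j$.
\end{dfn}

\subsection{Model structures}

\begin{dfn}[Diagrammatic set] \label{dfn:dgmset}
Let $\atom$ be the category of atoms and cartesian maps of \cite{CH24a}. A \emph{diagrammatic set} is a presheaf on $\atom$. We use the following facts from the same article.

Regular directed complexes embed into $\dgmset$, compatibly with unions and intersections of closed subsets. Joins are functorial on $\atom$, and Gray products extend to a biclosed monoidal structure on $\dgmset$. The simplex category is a full subcategory of $\atom$. This gives a functor $\imath\colon \sset \to \dgmset$ which preserves monomorphisms and has a right adjoint $X \mapsto X_\Delta$.

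The category $\atom$ is Eilenberg--Zilber, and every monomorphism is a relative cell complex of inclusions $\partial U \incl U$. Consequently, a natural transformation between functors that preserve colimits and send monomorphisms to cofibrations is a weak equivalence as soon as it is one on representables \cite[Corollary 1.3.10]{Cis19}. We call this \emph{skeletal induction}.

The \emph{geometric realisation} $|X|$ extends by colimits the realisation of the underlying poset of an atom. It is a CW complex with one cell for each non-degenerate cell of $X$.
\end{dfn}

\begin{dfn}[Equivalences]
A \emph{diagram} in $X$ is a morphism from a molecule. It is \emph{round} if its shape is round, and a \emph{cell} if its shape is an atom. A round diagram $x$ of shape $U$ has a unit $\eps x\colon x \celto x$, a round diagram whose shape we denote by $O(U)$.

The \emph{equivalences} are the largest class of round diagrams such that, for each $k$-dimensional $e\colon x \celto y$ in the class, there exist a round diagram $e^*\colon y \celto x$ and diagrams $e \cp{k-1} e^* \celto \eps x$ and $\eps y \celto e^* \cp{k-1} e$ in the class. We write $x \simeq y$ if there is an equivalence $x \celto y$.

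By \cite{CH24b}, $\simeq$ is an equivalence relation compatible with substitution, and all morphisms preserve equivalences. The following are equivalences: degenerate round diagrams, round diagrams whose top-dimensional cells are equivalences, weak inverses of equivalences, and round diagrams equivalent to an equivalence.

A diagrammatic set \emph{has weak composites} if every round diagram is equivalent to a cell. It is a \emph{diagrammatic $(\infty,n)$-category} if, in addition, all cells of dimension $>n$ are equivalences.
\end{dfn}

\begin{thm}[\cite{CH24a,CH24c,Cha25a}] \label{thm:model}
For each $n \leq \infty$, there is a model structure $\M{n}$ on $\dgmset$ whose cofibrations are the monomorphisms and whose fibrant objects are the diagrammatic $(\infty,n)$-categories. It is monoidal for the Gray product. Geometric realisation preserves and reflects the weak equivalences of $\M{0}$, and induces an equivalence between $\Dgm{0}$ and the $\infty$-category of spaces.
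\end{thm}

\begin{rmk} \label{rmk:localisation}
The $\M{n}$ have the same cofibrations and increasing classes of fibrant objects. Therefore, if $k \leq n$, a weak equivalence of $\M{n}$ is a weak equivalence of $\M{k}$, and a fibration of $\M{k}$ is a fibration of $\M{n}$. By monoidality, if $Z$ is a cylinder object for $1$, then $Z \otimes X$ is a cylinder object for $X$.
\end{rmk}

\begin{dfn}[Horn]
Let $U$ be an atom and $x$ a face of codimension one. The \emph{horn of $U$ at $x$} is the inclusion of $\Lambda^U_x \eqdef U \setminus \{\top, x\}$ into $U$.
\end{dfn}

The next statement is the division lemma of \cite{CH24b}, followed by passage to weak composites. It is the filling property for marked horns in \cite{CH24c}.

\begin{prop} \label{prop:division}
Let $X$ have weak composites, let $U$ be an atom, and let $x \in \partial^\alpha U$ be a face of codimension one. Decompose $\partial^\alpha U$ as in \eqref{eq:context}. If $\Lambda^U_x \to X$ sends the $j$-dimensional cells of $L_j$ and $R_j$ to equivalences for all $j$, then it extends to $U$.
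\end{prop}

\begin{dfn}[The standard model] \label{dfn:standard}
We take $\Std{m}$ to be the $\infty$-category of complete Segal $\Theta_m$-spaces \cite{Rez10}, where $\Theta_\infty \eqdef \Theta$. It is a reflective subcategory of the presheaves of spaces on $\Theta_m$. Its 0-truncated objects are the presheaves of sets that it contains. These are the cellular nerves of the \emph{gaunt} $m$-categories, the strict $m$-categories whose invertible cells are all identities \cite{BSP21}.
\end{dfn}

\section{Quasicategories} \label{sec:qcat}

In this section, weak equivalences of diagrammatic sets are those of $\M{1}$.

\subsection{Inner horns}

\begin{dfn}[Inner horn]
The horn of $U$ at $x$ is \emph{inner} if $\dim U \geq 2$, $s(x) = s(U)$, and $t(x) = t(U)$. An inner horn is \emph{elementary} if $\Lambda^U_x = V_1 \cup V_2$, where $V_1$, $V_2$, and $V_1 \cap V_2$ are molecules with last vertex $t(U)$. We allow $V_1 = V_2$.

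A morphism is \emph{inner anodyne} if it is a retract of a transfinite composite of pushouts of inner horns. The small object argument gives a functorial inner anodyne morphism $X \incl \widehat{X}$ such that $\widehat{X}$ has fillers for all inner horns.
\end{dfn}

\begin{prop} \label{prop:inner}
Let $X$ be a diagrammatic set. The following are equivalent:
\begin{enumerate}
	\item $X$ is a diagrammatic $(\infty,1)$-category;
	\item $X$ has fillers for all inner horns;
	\item $X$ has fillers for all elementary inner horns.
\end{enumerate}
\end{prop}
\begin{proof}
For an inner horn, the molecules $L_1$ and $R_1$ in \eqref{eq:context} have dimension at most one and equal first and last vertex, so they are points. Hence the first condition implies the second by Proposition \ref{prop:division}. The second implies the third.

Assume the third. For parallel round diagrams of positive dimension, write $x \sim y$ if there is a round diagram $x \celto y$. Using units and pasting along submolecules, we see that $\sim$ is reflexive, transitive, and compatible with substitution.

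Let $e\colon x \celto y$ be a round diagram of shape $U$ and dimension $k \geq 2$, and let
\[
	U^* \eqdef \partial^+U \celto \partial^-U, \qquad W \eqdef (U \cp{k-1} U^*) \celto O(\partial^-U).
\]
The horn of $W$ at the greatest element of $U^*$ is the union of $U$ and $O(\partial^-U)$ along their common input boundary. Since $k \geq 2$, it is an elementary inner horn. Mapping it to $X$ by $e$ and $\eps x$ and filling, we find $e^*\colon y \celto x$ with $e \cp{k-1} e^* \sim \eps x$. In particular, $\sim$ is symmetric. In the same way, we find $e'$ with $e' \cp{k-1} e \sim \eps y$. Using unitors,
\[
	e' \sim e' \cp{k-1} \eps x \sim e' \cp{k-1} e \cp{k-1} e^* \sim \eps y \cp{k-1} e^* \sim e^*,
\]
so $\eps y \sim e^* \cp{k-1} e$. By coinduction, all round diagrams of dimension at least two are equivalences.

Finally, if $U$ is round of positive dimension, then $U \incl (U \celto \compos{U})$ is an elementary inner horn. Its fillers are equivalences, so they exhibit weak composites.
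\end{proof}

\begin{lem} \label{lem:anodyne}
Inner anodyne morphisms are weak equivalences.
\end{lem}
\begin{proof}
Let $V$ be an atom and $\Lambda^U_x \incl U$ an inner horn. The inclusion of $\partial V \otimes U \cup V \otimes \Lambda^U_x$ into $V \otimes U$ is the horn at $\top \otimes x$, which is inner. It follows that the pushout-product of a monomorphism and an inner anodyne morphism is inner anodyne.

Let $A \incl B$ be inner anodyne and $Z$ a cylinder object for $1$. By Proposition \ref{prop:inner}, a fibrant $X$ has the extension property against $A \incl B$ and against $(B \amalg B) \cup Z \otimes A \incl Z \otimes B$. Therefore restriction is a bijection between homotopy classes of morphisms $B \to X$ and $A \to X$.
\end{proof}

\begin{prop} \label{prop:i_quillen}
The functor $\imath$ is left Quillen from the Joyal model structure to $\M{1}$.
\end{prop}
\begin{proof}
Let $E$ be the nerve of the walking isomorphism. Fibrations between quasicategories are detected by the simplicial inner horns and $\Delta^0 \incl E$. By \cite[Proposition 7.15]{JT07}, it suffices that $\imath$ send these to weak equivalences. Simplicial inner horns are inner horns in our sense, so only $E$ needs attention.

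We claim that all 1-cells of $\widehat{\imath E}$ are equivalences. For the 1-cells of $\imath E$, this is exhibited by the 2-simplices of $E$. Any other non-degenerate 1-cell is added by an inner horn of a 2-dimensional atom, of which it forms the entire input or output boundary. It is then equivalent to a path of 1-cells that were added earlier, and the claim follows by induction.

Thus $\widehat{\imath E}$ is fibrant in $\M{0}$. It has the homotopy type of $E$, so $\widehat{\imath E} \to 1$ is an acyclic fibration in $\M{0}$, hence in $\M{1}$.
\end{proof}

\begin{lem}[Induction principle] \label{lem:induction}
Let $\mathcal{K}$ be a class of molecules such that
\begin{enumerate}
	\item $\mathcal{K}$ contains $1$ and $O^1$;
	\item if $U = U_1 \cp{k} U_2$ and $\mathcal{K}$ contains $U_1$, $U_2$, and $U_1 \cap U_2$, then it contains $U$;
	\item if $U \incl W$ is an inner anodyne inclusion of molecules which preserves the last vertex, then $U \in \mathcal{K}$ if and only if $W \in \mathcal{K}$.
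\end{enumerate}
Then $\mathcal{K}$ contains all molecules.
\end{lem}
\begin{proof}
Suppose that $\mathcal{K}$ contains all molecules of dimension $< d$. A $d$-dimensional molecule which is not an atom is a pasting $U_1 \cp{k} U_2$ of smaller molecules with $k < d$. By the first two conditions, it suffices to treat an atom $U = V \celto V'$ of dimension $d \geq 2$. We have $\compos{V} = \compos{V'}$, so we may define
\[
	U_1 \eqdef V \celto \compos{V}, \qquad U_2 \eqdef \compos{V} \celto V', \qquad W \eqdef (U_1 \cp{d-1} U_2) \celto U.
\]
The inclusions $V \incl U_1$ and $V' \incl U_2$ are inner horns, so $U_1, U_2 \in \mathcal{K}$. Their intersection $\compos{V}$ has dimension $d-1$, so $U_1 \cp{d-1} U_2 \in \mathcal{K}$. This molecule is an inner horn of $W$, so $W \in \mathcal{K}$.

Now the inclusion of the output boundary of $W$ factors as $U \incl U \cup U_2 \incl W$. The first factor is a pushout of $V' \incl U_2$. The second is the horn at the greatest element of $U_1$, which is inner. We conclude that $U \in \mathcal{K}$.
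\end{proof}

\subsection{Cones}

\begin{dfn}[Cone]
We extend $U \mapsto (1 \incl U \star 1)$ by colimits to a functor $\dgmset \to 1/\dgmset$, written $X \mapsto X \star 1$. It agrees with the join on regular directed complexes. There are natural morphisms $X \to X \star 1$ and natural isomorphisms $\imath(K \star \Delta^0) \cong \imath K \star 1$.
\end{dfn}

\begin{lem} \label{lem:cone_anodyne}
If $A \incl B$ is inner anodyne, then so are $(A \star 1) \cup_A B \to B \star 1$ and $A \star 1 \to B \star 1$.
\end{lem}
\begin{proof}
It suffices to check the first claim on an inner horn $\Lambda^U_x \incl U$. In this case we obtain the horn of $U \star 1$ at $x \star 1$, which is inner. The second morphism is a pushout of $A \incl B$ followed by the first.
\end{proof}

\begin{lem} \label{lem:cone}
Let $U$ be a molecule and $U^+ \eqdef U \cup (\{t(U)\} \star 1)$. Then $U^+ \incl U \star 1$ is a weak equivalence.
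\end{lem}
\begin{proof}
We verify the conditions of Lemma \ref{lem:induction}. For $1$ the inclusion is an identity, and for $O^1$ it is the inner horn of $\Delta^2$.

Let $U = U_1 \cp{k} U_2$. If $k > 0$, then $U_1$, $U_2$, and $U_1 \cap U_2$ have the same last vertex. The inclusion for $U$ is the pushout of the inclusions for these three, and the gluing lemma applies. If $k = 0$, the two steps of
\[
	U^+ \incl U \cup (U_2 \star 1) \incl U \star 1
\]
are pushouts of $U_2^+ \incl U_2 \star 1$ and of $U_1^+ \incl U_1 \star 1$, respectively.

Finally, let $U \incl W$ be inner anodyne and preserve the last vertex. Then $U^+ \incl W^+$ is a pushout of it, and $U \star 1 \incl W \star 1$ is inner anodyne by Lemma \ref{lem:cone_anodyne}. We conclude by Lemma \ref{lem:anodyne} and two-out-of-three.
\end{proof}

\begin{prop} \label{prop:terminal}
Let $U$ be a molecule. Then $t(U)$ is a terminal object of the quasicategory $\widehat{U}_\Delta$.
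\end{prop}
\begin{proof}
Let $t \eqdef t(U)$ and $K \eqdef \widehat{U}_\Delta$. The inclusion of $U$ and the unit on $t$ define a morphism $U^+ \to \widehat{U}$. By Lemma \ref{lem:cone}, it extends to $U \star 1$. By Lemma \ref{lem:cone_anodyne}, it extends further to a morphism $\widehat{U} \star 1 \to \widehat{U}$ which is the identity on $\widehat{U}$.

By adjointness, we obtain a retraction $K \star \Delta^0 \to K$ which sends $\{t\} \star \Delta^0$ to the identity of $t$. This is a section of $K_{/t} \to K$ which sends $t$ to the terminal object $\mathrm{id}_t$. For $m > 0$, a sphere $\partial\Delta^m \to K$ with last vertex $t$ can then be lifted along the section, filled in $K_{/t}$, and projected back.
\end{proof}

\subsection{Marked subdivision}

\begin{dfn}
Let $\sset^+$ be the category of marked simplicial sets, with the model structure of \cite[Section 3.1]{Lur09}. It is monoidal for the cartesian product and presents $\Std{1}$. A marked simplicial set $A$ presents the $\infty$-category $LA$ obtained by inverting its marked edges. We write $K^\flat$ for $K$ with only its degenerate edges marked.

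We use three standard facts about cofinal functors. An object is terminal if and only if its inclusion is cofinal. Localisation functors are cofinal \cite[Proposition 7.1.10]{Cis19}. Cofinal functors are the left class of a factorisation system, so they are stable under cobase change and under colimits in the arrow category.
\end{dfn}

\begin{dfn}[Marked subdivision]
For a regular directed complex $P$, let $\Sd P$ be the nerve of its underlying poset, with $x \leq y$ marked if and only if $t(x) = t(y)$. Maps satisfy $f(t(x)) = t(f(x))$, so this is functorial.

We extend $\Sd$ by colimits from $\atom$ to a functor $\dgmset \to \sset^+$, with right adjoint $\Ex$. The extension agrees with the definition above on regular directed complexes, because each chain lies in a least atom. In particular, it sends monomorphisms to cofibrations.
\end{dfn}

\begin{lem} \label{lem:sd}
The following hold.
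\begin{enumerate}[label=(\alph*)]
	\item There are natural isomorphisms $\Sd(X \otimes Y) \cong \Sd X \times \Sd Y$.
	\item There are natural weak equivalences $\Sd(\imath K) \to K^\flat$.
	\item If $U$ is a molecule, then $t(U)$ is terminal in $L\Sd U$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the two sides agree on atoms and preserve colimits in each variable.

The underlying poset of $\Delta^m$ consists of the non-empty subsets $S \subseteq \{0,\ldots,m\}$, and $S \mapsto \max S$ defines a natural morphism $\Sd\Delta^m \to (\Delta^m)^\flat$. It has a section $j \mapsto \{0,\ldots,j\}$, and the inclusions $S \subseteq \{0,\ldots,\max S\}$ form a marked homotopy. Skeletal induction proves (b).

If $U$ is an atom, then $\top$ is terminal in $U$, hence in $L\Sd U$, and the edge $t(U) \leq \top$ is marked. Otherwise, $U = U_1 \cp{k} U_2$ and we use induction on size. If $k > 0$, the inclusion of $t(U)$ is the pushout of its cofinal inclusions for $U_1$, $U_2$, and $U_1 \cap U_2$. If $k = 0$, then $L\Sd U_2 \to L\Sd U$ is a cobase change of $\{t(U_1)\} \to L\Sd U_1$. It is therefore cofinal, and $t(U) = t(U_2)$.
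\end{proof}

\begin{prop} \label{prop:sd_quillen}
The functor $\Sd$ is left Quillen from $\M{1}$ to $\sset^+$.
\end{prop}
\begin{proof}
First we show that $\Sd$ sends an elementary inner horn $\Lambda \eqdef \Lambda^U_x \incl U$ to a weak equivalence. Let $t \eqdef t(U)$. By Lemma \ref{lem:sd}(c) and stability of cofinal functors under pushouts, $t$ is terminal in $C \eqdef L\Sd\Lambda$. For an arbitrary subset $S \subseteq U$, write $\Sd S$ for its nerve with the marking induced from $\Sd U$. We add the two missing elements in turn.

The nerve of $\Lambda \cup \{\top\}$ is the cone on the nerve of $\Lambda$. Its new marked edges are the $y \leq \top$ with $t(y) = t$. For such $y$ the edge $t \leq y$ is already marked, so $L\Sd(\Lambda \cup \{\top\})$ is obtained from the cone $C \star \{\top\}$ by inverting only $t \to \top$. Since $t$ is terminal, this cone is the pushout of $C$ and the arrow $t \to \top$ along $t$ \cite[Lemma 2.1.2.3]{Lur09}. Hence $\Sd\Lambda \incl \Sd(\Lambda \cup \{\top\})$ is a weak equivalence.

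The inclusion $\Sd(\Lambda \cup \{\top\}) \incl \Sd U$ is a pushout of
\[
	\Sd(\partial x \cup \{\top\}) \incl \Sd(\clos{x} \cup \{\top\}).
\]
Because $t(x) = t$, sending $x$ to $\top$ is a retraction of marked simplicial sets, related to the identity by a marked homotopy. So this inclusion is also a weak equivalence.

Now let $A$ be fibrant in $\sset^+$. By Proposition \ref{prop:inner}, $\Ex A$ is fibrant in $\M{1}$. By Proposition \ref{prop:i_quillen}, $\imath E \otimes X$ is a cylinder object for $X$. By Lemma \ref{lem:sd}, its image $\Sd(\imath E) \times \Sd X$ is a cylinder object for $\Sd X$. Therefore homotopy classes of morphisms $X \to \Ex A$ and $\Sd X \to A$ are in natural bijection, and $\Sd$ preserves weak equivalences.
\end{proof}

\begin{dfn}
Let $\El X$ be the nerve of the category of elements $\atom/X$. We mark an edge $V_0 \to V_1 \to X$ if $V_0 \to V_1$ preserves the last vertex. The functor $\El\colon \dgmset \to \sset^+$ preserves colimits and monomorphisms.
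\end{dfn}

\begin{lem} \label{lem:el}
There exist, naturally in $X$,
\begin{enumerate}[label=(\alph*)]
	\item a weak equivalence $\El X \to \Sd X$, and
	\item a morphism of simplicial sets $\gamma_X\colon \El X \to \widehat{X}_\Delta$ which sends each cell of $X$ to its last vertex and each marked edge to an invertible edge.
\end{enumerate}
\end{lem}
\begin{proof}
For an atom $U$, send $f\colon V \to U$ to $f(\top)$. This defines a natural morphism $\El U \to \Sd U$, with a section $y \mapsto (\clos{y} \incl U)$. The surjections $V \to \clos{f(\top)}$ preserve last vertices, so they form a marked homotopy from the identity of $\El U$ to the composite. Skeletal induction proves (a).

For (b), we choose an $m$-simplex $\gamma(\sigma)$ of $(\widehat{V}_m)_\Delta$ for each chain $\sigma = (V_0 \to \ldots \to V_m)$ in $\atom$. We require, for each simplicial operator $\theta\colon [l] \to [m]$, that $\theta^*\gamma(\sigma)$ be the image of $\gamma(\theta^*\sigma)$ under $\widehat{V}_{\theta(l)} \to \widehat{V}_m$. For $m = 0$ we take $t(V_0)$. On degenerate chains the choice is forced. On a non-degenerate chain with $m > 0$, the earlier choices prescribe a sphere $\partial\Delta^m \to (\widehat{V}_m)_\Delta$ with last vertex $t(V_m)$. It has a filler by Proposition \ref{prop:terminal}.

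An $m$-simplex of $\El X$ is a chain $\sigma$ together with a cell $V_m \to X$. We let $\gamma_X$ send it to the image of $\gamma(\sigma)$ under $\widehat{V}_m \to \widehat{X}$. This is simplicial and natural in $X$. For a marked edge, $\gamma(\sigma)$ is an endomorphism of a terminal object, so it is invertible.
\end{proof}

\begin{thm} \label{thm:one}
The functors $\imath\colon \sset \to \dgmset$ and $\Sd\colon \dgmset \to \sset^+$ are left Quillen equivalences, where $\sset$ has the Joyal model structure and $\dgmset$ has the model structure $\M{1}$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:i_quillen} and \ref{prop:sd_quillen}, they induce colimit-preserving functors
\[
	I\colon \Std{1} \to \Dgm{1}, \qquad F\colon \Dgm{1} \to \Std{1}.
\]
By Lemma \ref{lem:sd}(b), $FI \simeq \mathrm{Id}$. The right adjoint $R$ of $I$ is induced by $X \mapsto \widehat{X}_\Delta$, so Lemma \ref{lem:el} gives a natural transformation $\gamma\colon F \to R$. Let $\kappa\colon IF \to \mathrm{Id}$ be its transpose. We show that $\kappa$ is invertible on molecules, using Lemma \ref{lem:induction}.

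At $1$, both sides are terminal. At $O^1 = I\Delta^1$, we have $FO^1 \simeq \Delta^1$, and $\gamma$ selects a morphism from $s(O^1)$ to $t(O^1)$ in $RO^1$. Since $t(O^1)$ is terminal, this is homotopic to the morphism selected by the unit $\Delta^1 \to RI\Delta^1$, whose transpose is the identity. The second condition of the lemma holds because pastings are homotopy pushouts and $IF$ preserves colimits. The third holds by Lemma \ref{lem:anodyne}.

By the skeletal filtration, the atoms generate $\Dgm{1}$ under colimits. Hence $\kappa$ is invertible, and $I$ and $F$ are inverse equivalences.
\end{proof}

\section{Nerves of strict 2-categories} \label{sec:nerves}

\subsection{Loop-free categories}

\begin{dfn}[Finite loop-free $d$-category]
We define full subcategories $\LF{d}$ of the category of strict $\omega$-categories. The objects of $\LF{0}$ are the finite sets. For $d > 0$, we let $G \in \LF{d}$ if $G$ has finitely many objects and, for all objects $x \neq y$,
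\begin{enumerate}
	\item $G(x,x)$ is terminal,
	\item $G(x,y) \in \LF{d-1}$, and
	\item at least one of $G(x,y)$ and $G(y,x)$ is empty.
\end{enumerate}
These are the \emph{finite loop-free $d$-categories}. They are gaunt, and are closed under finite limits. In this subsection, $O^j$ denotes the $j$-globe as a strict $\omega$-category. A \emph{duality} is a functor that reverses the cells whose dimension lies in a given set.
\end{dfn}

\begin{prop} \label{prop:rigid}
Let $\Psi$ be a fully faithful functor from $\LF{d}$ to gaunt $\omega$-categories which preserves finite limits. Then $\Psi$ is isomorphic to the inclusion followed by a duality.
\end{prop}
\begin{proof}
Since $\Psi$ is fully faithful and preserves the terminal object, we may identify the objects of $\Psi G$ with those of $G$.

Let $B$ be the set $\{0,1\}$ or, if $d > 0$, the poset $O^1 = \{0 < 1\}$. Then $B$ is a bounded lattice object, and so is $X \eqdef \Psi B$. Writing $0$ also for the identities on $0$, every cell $e$ of $X(0,0)$ satisfies
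\[
	e = e \wedge e = (e \cp{0} 0) \wedge (0 \cp{0} e) = (e \wedge 0) \cp{0} (0 \wedge e) = 0.
\]
Thus $X(0,0)$ is terminal, and dually so is $X(1,1)$. Because $X$ is gaunt, $X(0,1)$ and $X(1,0)$ cannot both be inhabited.

We proceed by induction on $d$. If $d = 0$, the non-trivial permutation of $\{0,1\}$ exchanges $X(0,1)$ and $X(1,0)$, so $X$ is discrete. Each finite set embeds into a finite power of $\{0,1\}$, and $\Psi$ preserves monomorphisms. Hence all values of $\Psi$ are discrete, which settles this case.

Let $d > 0$ and $X \eqdef \Psi O^1$. No endomorphism of $X$ exchanges its objects, so $X$ is not discrete. After composing $\Psi$ with a duality, we may assume that $X(0,1)$ is inhabited and $X(1,0)$ is empty. Then there are functors $X \to O^1 \to X$ which fix the objects. By full faithfulness their composite is the identity, so $X \cong O^1$. A finite poset $P$ embeds into a finite power of $O^1$, so $\Psi P$ is a poset. By full faithfulness again, $\Psi P = P$.

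Let $\Sigma A$ be the suspension of $A$: it has objects $0,1$, and $\Sigma A(0,1) = A$. Suspension identifies $\LF{d-1}$ with the full subcategory of $\LF{d}/O^1$ on the functors whose two fibres are terminal. The same holds for gaunt $\omega$-categories. It follows that $\Psi\Sigma \cong \Sigma\Psi'$, where $\Psi'$ satisfies the hypotheses on $\LF{d-1}$. After another duality, we may assume that $\Psi'$ is the inclusion. In particular $\Psi O^j \cong O^j$ for all $j \leq d$, compatibly with all functors between globes.

Let $G \in \LF{d}$. Let $P$ be its set of objects, ordered by $x \leq y$ if $G(x,y)$ is inhabited. The functor $G \to P$ has terminal fibres, and its pullback to an arrow $x < y$ is $\Sigma G(x,y)$. Applying $\Psi$, we find that $\Psi G$ has the same hom-objects as $G$, so it is a $d$-category. The bijections
\[
	\mathrm{Hom}(O^j,G) \cong \mathrm{Hom}(O^j,\Psi G), \qquad j \leq d,
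\]
therefore form a natural isomorphism $\varphi_G$ of reflexive globular sets.

It remains to show that $\varphi_G$ preserves composites of $j$-cells, which we do by induction on $j$. By naturality, it suffices to consider the two generators $u,v$ of $O^j \cp{k} O^j$. By the inductive hypothesis, $\varphi^{-1}(\varphi u \cp{k} \varphi v)$ is parallel to $u \cp{k} v$. Parallel $j$-cells of $O^j \cp{k} O^j$ are equal, which completes the proof.
\end{proof}

\subsection{Diagrammatic nerve}

\begin{dfn}[Diagrammatic nerve] \label{dfn:nerve}
Let $G$ be a strict 2-category. The cells of shape $U$ in its \emph{diagrammatic nerve} $NG$ are the strict functors to $G$ from the $\omega$-category of molecules over $U$. We quote two facts from \cite{Cha25b}, where it is shown that strict and stricter 2-categories coincide.

First, $N$ is right Quillen from the folk model structure on 2-categories to $\M{2}$. In the folk model structure, the fibrations are the functors that lift equivalences and invertible 2-cells \cite{Lac04}.

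Second, the $\omega$-category of molecules over $U$ is freely generated by its atoms as a stricter $\omega$-category. This gives the following description of $NG$. Each diagram $x$ in $NG$ has a composite $\ev x$ in $G$. Composites are compatible with boundaries and pasting, and the composite of a degenerate cell is an identity. If $x,y$ are parallel round $k$-diagrams, $\ev$ is a bijection between cells $x \celto y$ in $NG$ and $(k+1)$-cells from $\ev x$ to $\ev y$ in $G$. In particular,
\begin{itemize}
	\item if $k = 2$, a cell $x \celto y$ exists if and only if $\ev x = \ev y$, and is then unique;
	\item if $k \geq 3$, there is exactly one cell $x \celto y$.
\end{itemize}
\end{dfn}

\begin{prop} \label{prop:nerve}
For $2 \leq n \leq \infty$, the functor $N\colon \LF{2} \to \Dgm{n}$ is fully faithful and preserves finite limits.
\end{prop}
\begin{proof}
If $G \in \LF{2}$, all equivalences and invertible 2-cells of $G$ are identities, so $G \to G \times G$ is a fibration. Hence $NG$ is fibrant in $\M{n}$ and its diagonal is a fibration. The constant simplicial object on $NG$ is then Reedy fibrant, so the mapping space from any $X$ to $NG$ is the set of morphisms $X \to NG$. It follows that $N$ preserves finite limits.

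It remains to show that each morphism $\varphi\colon NG \to NG'$ is the nerve of a unique functor. Restricting $\varphi$ to globes gives a morphism $f\colon G \to G'$ of reflexive globular sets, which is the only candidate. Call a 2-cell of a nerve \emph{thin} if its composite is an identity. By \S\ref{dfn:nerve}, the thin 2-cells of $NG$ and $NG'$ are exactly the 2-cells that are equivalences, so $\varphi$ preserves them.

We claim that $\ev\varphi(x) = f(\ev x)$ for every diagram $x$ of dimension at most two. In dimension one, apply $\varphi$ to the thin cell from $x$ to the 1-cell $\ev x$. In dimension two, paste thin cells to both boundaries of $x$ to obtain a round diagram $x'$ whose boundaries are single 1-cells. This changes neither $\ev x$ nor $\ev\varphi(x)$. Then apply $\varphi$ to the 3-cell from $x'$ to the globe $\ev x$.

For diagrams of shape $O^j \cp{k} O^j$, the claim says that $f$ is a functor. Since a cell is determined by the composites of its atoms, it also implies that $\varphi = Nf$.
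\end{proof}

\section{The obstruction} \label{sec:obstruction}

\subsection{A grid with two doubled squares}

\begin{dfn}[The 2-category $G$]
Consider the following grid, with its four squares named as shown.
\[
\begin{tikzpicture}[scale=1.05]
	\foreach \m in {0,1} \foreach \n in {0,1,2} {
		\draw[->,shorten <=3pt,shorten >=3pt] (\m,\n) -- (\m+1,\n);
		\draw[->,shorten <=3pt,shorten >=3pt] (\n,\m) -- (\n,\m+1);}
	\foreach \m in {0,1,2} \foreach \n in {0,1,2} \fill (\m,\n) circle (1pt);
	\node at (1.5,.5) {$\tl{P}$}; \node at (.5,.5) {$\tl{Q}$};
	\node at (1.5,1.5) {$\tl{S}$}; \node at (.5,1.5) {$\tl{R}$};
\end{tikzpicture}
\]
The edges point rightwards and upwards. The bottom row is $\{\tl{P},\tl{Q}\}$, the top row is $\{\tl{S},\tl{R}\}$, the right column is $\{\tl{P},\tl{S}\}$, and the left column is $\{\tl{Q},\tl{R}\}$.

The objects of $G$ are the nine vertices, and its 1-cells are the directed paths. A 2-cell $f \celto g$ between parallel paths exists if and only if $g$ lies weakly above $f$. Its \emph{region} is the set of squares between $f$ and $g$. If the region is $\{\tl{P}\}$ or $\{\tl{R}\}$, there are two such 2-cells, labelled $1$ and $2$. Otherwise there is exactly one.

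The region of a composite is the disjoint union of the regions of its factors. If it is $\{\tl{P}\}$ or $\{\tl{R}\}$, then exactly one factor is not an identity, and the composite inherits its label. This defines a 2-category $G \in \LF{2}$.

For $I, J \subseteq \{1,2\}$, let $G_{IJ} \subseteq G$ be the sub-2-category in which the 2-cells with region $\{\tl{P}\}$ have labels in $I$, and those with region $\{\tl{R}\}$ have labels in $J$. We write $i$ for $\{i\}$. We have $G_{IJ} \cap G_{I'J'} = G_{I \cap I', J \cap J'}$.

The \emph{cover of $G$} is the diagram of the nine $G_{IJ}$ with $|I|, |J| \leq 1$. We let
\[
	Y \eqdef NG_{11} \cup NG_{12} \cup NG_{21} \cup NG_{22} \subseteq NG.
\]
\end{dfn}

\begin{lem} \label{lem:cover}
Let $2 \leq n \leq \infty$.
\begin{enumerate}[label=(\alph*)]
	\item In $\Dgm{n}$, the colimit of the nerve of the cover is $Y$.
	\item In $\Std{n}$, the colimit of the cover is $G$. The same holds after applying any duality.
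\end{enumerate}
\end{lem}
\begin{proof}
The cover is indexed by a product of two spans, so its colimit is an iterated pushout. Nerves preserve intersections. Hence, both for diagrammatic and for cellular nerves, each pushout is the union of two subpresheaves along their intersection, and is a homotopy pushout. This proves (a).

For (b), it now suffices to show that every functor $\theta \to G$ with $\theta \in \Theta$ factors through some $G_{ij}$. Since $G$ is a 2-category, we may assume that $\theta \in \Theta_2$. All the generating 2-cells of $\theta$ occur in its total composite, so their images have pairwise disjoint regions. At most one has region $\{\tl{P}\}$ and at most one has region $\{\tl{R}\}$, as required. The last claim follows because $\Theta$ is closed under dualities.
\end{proof}

\begin{dfn}[Tilings]
Each rectangle in the grid gives a 2-cell of $NG$, or two in the case of $\tl{P}$ and $\tl{R}$. Its input is the sequence of edges along its bottom and right sides, and its output the sequence along its left and top sides. We name these cells
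\begin{gather*}
	\tl{P}_i, \ \tl{Q}, \ \tl{S}, \ \tl{R}_j \ \text{(squares)}, \qquad \tl{A} \ \text{(bottom row)}, \qquad \tl{B} \ \text{(top row)}, \\
	\tl{C} \ \text{(left column)}, \qquad \tl{D} \ \text{(right column)}, \qquad \tl{T} \ \text{(whole grid)},
\end{gather*}
where $i, j \in \{1,2\}$. We denote a 2-diagram by the list of its tiles, in an order in which they can be composed. The tiles $\tl{Q}$ and $\tl{S}$ commute. Every tiling below is a disc, hence a round diagram. By \S\ref{dfn:nerve}, there are unique 3-cells
\begin{align*}
	a_i &\colon \tl{A} \celto \tl{P}_i\tl{Q}, & d_i &\colon \tl{P}_i\tl{S} \celto \tl{D}, & x &\colon \tl{AS} \celto \tl{DQ}, & h &\colon \tl{T} \celto \tl{AB}, \\
	b_j &\colon \tl{B} \celto \tl{SR}_j, & c_j &\colon \tl{QR}_j \celto \tl{C}, & y &\colon \tl{QB} \celto \tl{SC}, & z &\colon \tl{T} \celto \tl{DC}.
\end{align*}
\end{dfn}

\begin{dfn}[Diagrams of dimension three]
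In each of the sequences
\begin{gather*}
	\tl{AS} \xrightarrow{a_i} \tl{P}_i\tl{QS} \xrightarrow{d_i} \tl{DQ}, \qquad\qquad \tl{QB} \xrightarrow{b_j} \tl{QSR}_j \xrightarrow{c_j} \tl{SC}, \\
	\tl{T} \xrightarrow{h} \tl{AB} \xrightarrow{b_j} \tl{ASR}_j \xrightarrow{x} \tl{DQR}_j \xrightarrow{c_j} \tl{DC}, \\
	\tl{T} \xrightarrow{h} \tl{AB} \xrightarrow{a_i} \tl{P}_i\tl{QB} \xrightarrow{y} \tl{P}_i\tl{SC} \xrightarrow{d_i} \tl{DC},
\end{gather*}
every step rewrites tiles which are consecutive in some order of composition, hence form a submolecule. The sequences therefore define 3-diagrams, which we call $a_id_i$, $b_jc_j$, $hb_jxc_j$, and $ha_iyd_i$.

All four are round. In the first two, the input and output tilings have no interior vertices, and share no interior edge and no tile. The last two are obtained from the cell $h$ by successive pastings along submolecules.

Substituting $a_id_i$ for $x$ in $hb_jxc_j$, or $b_jc_j$ for $y$ in $ha_iyd_i$, gives the same result: the cells $h, a_i, b_j, c_j, d_i$, glued along their faces of the same name. We call this round diagram $v_{ij}\colon \tl{T} \celto \tl{DC}$. By \S\ref{dfn:pasting}, both $a_id_i \submol v_{ij}$ and $b_jc_j \submol v_{ij}$.
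\end{dfn}

\begin{dfn}[Diagrams of dimension four]
There are unique 4-cells
\begin{align*}
	p_i &\colon a_id_i \celto x, & e_i &\colon ha_iyd_i \celto z, & \mu &\colon a_1d_1 \celto a_2d_2, \\
	r_j &\colon b_jc_j \celto y, & f_j &\colon hb_jxc_j \celto z, & \nu &\colon b_1c_1 \celto b_2c_2.
\end{align*}
The cells $p_i, e_i$ lie in $NG_{i\emptyset}$, and $r_j, f_j$ lie in $NG_{\emptyset j}$.

For round 4-diagrams with $\partial^+u \submol \partial^-u'$, we write $uu'$ for their pasting along this submolecule. Longer words are bracketed to the right. Then $p_if_j$ and $r_je_i$ are round diagrams of type $v_{ij} \celto z$ in $NG_{ij}$. Moreover,
\begin{equation} \label{eq:exchange}
	\mu\nu p_2f_2 = \nu\mu p_2f_2\colon v_{11} \celto z.
\end{equation}
Indeed, both sides are obtained from $p_2f_2$ by gluing $\mu$ along $a_2d_2 \submol v_{22}$ and $\nu$ along $b_2c_2 \submol v_{22}$, and the order of these two pushouts is irrelevant.
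\end{dfn}

\begin{comm}
Equation \eqref{eq:exchange} is the higher exchange mentioned in the introduction. In $v_{ij}$, the cell $a_i$ must precede $c_j$, and $b_j$ must precede $d_i$. Either of the pairs $a_id_i$ and $b_jc_j$ can be made consecutive, but not both at once. Thus $\mu$ and $\nu$ never act on separate factors of one decomposition, as the interchange law would require.
\end{comm}

\subsection{A cycle of degree five}

\begin{dfn}[Cellular chains]
Let $\Ch(X)$ be the cellular chain complex of $|X|$. It is freely generated by the non-degenerate cells of $X$, and degenerate cells count as zero. The differential $\delta u$ of a cell is the sum of its output faces minus the sum of its input faces.

We write $\Ch_{IJ} \eqdef \Ch(NG_{IJ})$. These subcomplexes of $\Ch(NG)$ are spanned by subsets of its basis. Their sums and intersections therefore correspond to unions and intersections of nerves.
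\end{dfn}

\begin{dfn}
For parallel round 4-diagrams $u, u'$ in $NG$, let $[u,u']$ be the unique 5-cell $u \celto u'$. We define
\[
	w_{ij} \eqdef [r_je_i,\, p_if_j], \qquad \omega \eqdef w_{11} - w_{21} - w_{12} + w_{22}.
\]
Since $w_{ij} \in \Ch_{ij}$ and $\delta w_{ij} = (p_i - e_i) + (f_j - r_j)$, the chain $\omega$ is a cycle of $\Ch(Y)$.
\end{dfn}

\begin{prop} \label{prop:bounds}
The cycle $\omega$ is a boundary in $\Ch(NG)$.
\end{prop}
\begin{proof}
Let $\cls{u,u'}$ be the class of $[u,u']$ modulo boundaries. The differential of the 6-cell from $[u,u'] \cp{4} [u',u'']$ to $[u,u'']$ shows that
\begin{equation} \label{eq:additive}
	\cls{u,u'} + \cls{u',u''} = \cls{u,u''}.
\end{equation}
In particular, $\cls{u,u} = 0$ and $\cls{u',u} = -\cls{u,u'}$.

Suppose that $u = u'[q/q']$ for parallel round 4-diagrams $q$ and $q' \submol u'$. Pasting $[q,q']$ to $[u',u']$ along $q'$ gives a round 5-diagram $u \celto u'$. The 6-cell from this diagram to $[u,u']$ shows that
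\begin{equation} \label{eq:local}
	\cls{u,u'} = \cls{q,q'}.
\end{equation}

Let $\pi \eqdef \cls{\mu p_2, p_1}$ and $\rho \eqdef \cls{\nu r_2, r_1}$. Consider the following round diagrams of type $v_{11} \celto z$:
\begin{align*}
	p_1f_1 &\xrightarrow{\,-\pi\,} \mu p_2f_1 \xrightarrow{\,-w_{21}\,} \mu r_1e_2 \xrightarrow{\,-\rho\,} \mu\nu r_2e_2 \xrightarrow{\,w_{22}\,} \mu\nu p_2f_2, \\
	\nu\mu p_2f_2 &\xrightarrow{\,\pi\,} \nu p_1f_2 \xrightarrow{\,-w_{12}\,} \nu r_2e_1 \xrightarrow{\,\rho\,} r_1e_1 \xrightarrow{\,w_{11}\,} p_1f_1.
\end{align*}
Each step $u \to u'$ is a single substitution; here we use $\mu(p_2f_j) = (\mu p_2)f_j$ and $\nu(r_2e_i) = (\nu r_2)e_i$. The label of the step is $\cls{u,u'}$, computed by \eqref{eq:local}. By \eqref{eq:exchange}, the eight steps form a closed loop, so by \eqref{eq:additive} the labels sum to zero. Their sum is the class of $\omega$.
\end{proof}

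\begin{lem} \label{lem:cocycle}
The chain $h + x + y - z$ is not a boundary in $\Ch_{\emptyset\emptyset}$.
\end{lem}
\begin{proof}
Let $g$ be a 2-diagram in $NG_{\emptyset\emptyset}$. The non-empty regions of its 2-cells form a partition of the region of $\ev g$, in which neither $\{\tl{P}\}$ nor $\{\tl{R}\}$ is a block. Let $\tau(g) \eqdef 1$ if this partition consists of the two rows of the grid, and $\tau(g) \eqdef 0$ otherwise. For a 3-diagram $u$, let
\[
	\chi(u) \eqdef \tau(\partial^+u) - \tau(\partial^-u).
\]
At most one non-empty region occurs among the faces of a degenerate 3-cell. Hence $\chi$ vanishes on degenerate cells, and defines a cochain.

We claim that $\chi(u)$ is the sum of the values of $\chi$ on the 3-cells of $u$. By \S\ref{dfn:layers} and telescoping, we may assume that $u$ has a single 3-cell $u_0$. The partitions of $\partial^-u$ and $\partial^+u$ then agree outside the region $\Omega$ of $\partial^\pm u_0$, which is a union of blocks in both. If $\Omega$ is the whole grid, then $\tau(\partial^\alpha u) = \tau(\partial^\alpha u_0)$ for both signs $\alpha$, and the claim holds. Otherwise $\chi(u_0) = 0$. In this case, if one of the two partitions consists of the rows, then $\Omega$ is empty or a row. A proper partition of a row would have $\{\tl{P}\}$ or $\{\tl{R}\}$ as a block, so the two partitions coincide. Thus $\chi(u) = 0$, which proves the claim.

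The input and output boundaries of a 4-cell are parallel, so by the claim $\chi$ is a cocycle. Finally, $\chi(h) = 1$ and $\chi(x) = \chi(y) = \chi(z) = 0$.
\end{proof}

\begin{prop} \label{prop:homology}
The homomorphism $H_5(|Y|) \to H_5(|NG|)$ is not injective. In particular, $Y \incl NG$ is not a weak equivalence in any $\M{n}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:bounds}, it suffices to show that $\omega$ is not a boundary in $\Ch(Y)$. Suppose that $\omega = \sum_{i,j} \delta\xi_{ij}$ with $\xi_{ij} \in \Ch_{ij}$. Then
\[
	w_{11} - \delta\xi_{11} \in \Ch_{11} \cap (\Ch_{12} + \Ch_{21} + \Ch_{22}) = \Ch_{1\emptyset} + \Ch_{\emptyset 1}.
\]
Write this chain as $\eta + \eta'$, with $\eta \in \Ch_{1\emptyset}$ and $\eta' \in \Ch_{\emptyset 1}$. Taking differentials,
\[
	p_1 - e_1 - \delta\eta = r_1 - f_1 + \delta\eta'.
\]
The left-hand side is in $\Ch_{1\emptyset}$ and the right-hand side is in $\Ch_{\emptyset 1}$, so this is a chain of $\Ch_{\emptyset\emptyset}$. Its differential is
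\[
	(x - a_1 - d_1) - (z - h - a_1 - y - d_1) = h + x + y - z,
\]
which contradicts Lemma \ref{lem:cocycle}. The last statement follows from Theorem \ref{thm:model} and Remark \ref{rmk:localisation}.
\end{proof}

\subsection{Failure of the comparison}

\begin{thm} \label{thm:two}
Let $2 \leq n \leq \infty$ and $m \leq \infty$. There is no fully faithful functor $\Dgm{n} \to \Std{m}$ which preserves finite limits. In particular, $\Dgm{n}$ is not equivalent to $\Std{m}$, nor to any of its reflective localisations.
\end{thm}
\begin{proof}
Suppose that $\Phi$ is such a functor. By Proposition \ref{prop:nerve}, $\Phi N\colon \LF{2} \to \Std{m}$ is fully faithful and preserves finite limits. It therefore preserves 0-truncated objects, so by \S\ref{dfn:standard} its values are gaunt $m$-categories. By Proposition \ref{prop:rigid}, it is the inclusion followed by a duality. In particular, $m \geq 2$.

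By Lemma \ref{lem:cover}(b), $\Phi NG$ is the colimit of the image of the cover under $\Phi N$. Fully faithful functors reflect colimits, so $NG$ is the colimit of the nerve of the cover in $\Dgm{n}$. By Lemma \ref{lem:cover}(a), $Y \incl NG$ is a weak equivalence in $\M{n}$. This contradicts Proposition \ref{prop:homology}.
\end{proof}

\begin{rmk}
For $n = \infty$, there is also an \emph{inductive} model structure on marked diagrammatic sets, of which $\Dgm{\infty}$ is a reflective localisation \cite{CH24c}. Theorem \ref{thm:two} therefore holds for the inductive model as well.
\end{rmk}

The same cycle obstructs an embedding in the opposite direction.

\begin{thm} \label{thm:converse}
Let $2 \leq n \leq \infty$. There is no fully faithful functor $\Std{2} \to \Dgm{n}$ whose restriction to $\LF{2}$ is equivalent to $N$.
\end{thm}
\begin{proof}
Suppose that there is one. Let $X$ be a fibrant diagrammatic set representing the image of the $\infty$-groupoid $|Y|$. By full faithfulness, the mapping space from $1$ to $X$ is $|Y|$. By full faithfulness and Lemma \ref{lem:cover}, restriction along $Y \incl NG$ is an equivalence on mapping spaces into $X$. Since this inclusion is a cofibration, every morphism $Y \to X$ extends to $NG$.

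Let $X' \subseteq X$ consist of the cells whose restrictions to all atoms of positive dimension are equivalences. A round diagram of positive dimension in $X'$ is an equivalence in $X$. Its weak composite, its weak inverse, and the equivalences exhibiting them can all be chosen to be cells, and then they lie in $X'$. By coinduction, $X'$ is a diagrammatic $(\infty,0)$-category.

Choose a cosimplicial resolution $Z^\bullet$ of $1$ such that each $Z^k \to 1$ is an acyclic fibration. It is a resolution in both $\M{n}$ and $\M{0}$. Each $Z^k$ is a diagrammatic $(\infty,0)$-category, so every morphism $Z^k \to X$ factors through $X'$. Hence the mapping spaces from $1$ to $X$ and to $X'$ agree, and $|X'| \simeq |Y|$. By Theorem \ref{thm:model}, there is a morphism $g\colon Y \to X'$ whose realisation is a homotopy equivalence.

Extend $g$ to a morphism $NG \to X$. The cells of $NG$ of dimension at most two lie in $Y$, and all the others are equivalences, so the extension factors through $X'$. Then the isomorphism $H_5(|g|)$ factors through $H_5(|Y|) \to H_5(|NG|)$, which contradicts Proposition \ref{prop:homology}.
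\end{proof}

\end{document}
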